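\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\II}{\mathfrak{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A Kuratowski-Mycielski Theorem for Borel maps and matroids]
{A Kuratowski-Mycielski Theorem for Borel maps and matroids, and invariant chaotic sets of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the dynamical Kuratowski-Mycielski Theorem of Li, L\"u and Xiao.
The invariant set is made $\sigma$-Cantor with no injectivity assumption.
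One continuous map may be replaced by countably many Borel maps, and independence
in analytic matroids may be required in addition to the $G_\delta$ conditions.
In particular, an invariant scrambled set which is uncountable in every non-empty
open set yields a dense invariant $\sigma$-Cantor scrambled set.
We also settle both questions of Li, L\"u and Xiao on invariant $n$-scrambled sets.
\end{abstract}
\maketitle

\section{Introduction}
A dynamical system $(X,f)$ consists of a Polish space $X$, with a bounded complete
compatible metric $d$, and a continuous self-map $f$.
Points $x,y$ are \emph{proximal} if $\liminf_k d(f^kx,f^ky)=0$, and
\emph{asymptotic} if $\lim_k d(f^kx,f^ky)=0$.
A set is \emph{scrambled} if any two of its distinct points are proximal and not asymptotic.
Uncountable scrambled sets go back to Li and Yorke \cite{LY75}.
Today they are usually obtained by Baire category, through the work of
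Mycielski \cite{M64} and Kuratowski \cite{K73}.

Write $C(X)$ for the Polish space of non-empty compact subsets of $X$.
A family $Q\subset C(X)$ is \emph{hereditary} if it is closed under taking non-empty compact subsets.
A set is \emph{$Q$-dependent} if its non-empty finite subsets all lie in $Q$,
and \emph{$\sigma$-Cantor} if it is a countable union of Cantor sets.
We use the following form of the classical result, taken from Akin \cite[Theorem 5.10]{A04}.

\begin{thm}[Kuratowski-Mycielski Theorem]\label{thm:KM}
Let $Z$ be a perfect Polish space and $Q$ a dense, hereditary $G_\delta$ subset of $C(Z)$.
There is a sequence $\{A_i\}$ of Cantor sets, dense among the Cantor subsets of $Z$,
such that $A_1\cup\dots\cup A_k\in Q$ for every $k$.
\end{thm}

Following work on invariant scrambled sets in \cite{D05,YL09,FOW14,FHLO16,T16},
Li, L\"u and Xiao \cite[Theorem 1.2]{LLX} gave six equivalent conditions for the existence of large
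$f$-invariant $Q$-dependent sets. The central implication is the following.

\begin{thm}[Li, L\"u and Xiao]\label{thm:LLX}
Let $(X,f)$ be a dynamical system with $X$ perfect, and let $Q\subset C(X)$ be hereditary and $G_\delta$.
If there is a dense, $f$-invariant, $Q$-dependent set, then there is an
$f$-invariant, $Q$-dependent $F_\sigma$ set which has the cardinality of the continuum in every non-empty open set.
\end{thm}

This result has three limitations. A $\sigma$-Cantor set is obtained only when $f$ is injective
on the members of $Q$ \cite[Remark 2.5]{LLX}. The map must be continuous.
Finally, the theorem does not apply to scrambled sets themselves, because non-asymptoticity is not in general a $G_\delta$ relation.

For the last point, the closest result is due to Geschke, Greb\'ik and Miller \cite{GGM}.
They proved that if a $G_\delta$ binary relation has a clique meeting uncountably many classes of a
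co-analytic equivalence relation, then it has a Cantor clique of pairwise inequivalent points.
Hence an uncountable scrambled set yields a scrambled Cantor set.
Their theorem gives neither density nor invariance.
Miller \cite{Mil26} has recently shown that the analogous statement for $3$-scrambled sets is false.

We prove one theorem which removes all three limitations and contains the Polish case of the result of \cite{GGM}.
Let $\I$ be a family of finite subsets of $X$ which contains $\emptyset$ and is closed under subsets.
A set is \emph{$\I$-free} if all its finite subsets belong to $\I$.
We call $\I$ \emph{analytic} if $\{(x_1,\dots,x_n)\colon\{x_1,\dots,x_n\}\in\I\}$ is analytic for every $n$.
We call $\I$ an \emph{exchange family} if it satisfies:
\begin{itemize}
\item[(E)] if $T\in\I$ and $P_1,P_2,\dots$ are pairwise disjoint finite sets whose union is $\I$-free,
then $T\cup P_i\in\I$ for some $i$.
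\end{itemize}
The finite independent sets of any matroid form an exchange family (Lemma~\ref{lem:matroid}).
Analytic examples are the finite partial transversals of a co-analytic equivalence relation,
and the finite sets linearly independent modulo a Borel subspace of a separable Banach space.
For a collection $\II$ of such families, \emph{$\II$-free} means $\I$-free for all $\I\in\II$.

\begin{thm}\label{thm:main}
Let $X$ be a non-empty Polish space, $\Gamma$ a countable family of Borel self-maps of $X$,
$Q$ a hereditary $G_\delta$ subset of $C(X)$, and $\II$ a countable collection of analytic exchange families on $X$.
The following conditions are equivalent:
\begin{enumerate}
\item there is a $\Gamma$-invariant, $Q$-dependent, $\II$-free set which is uncountable in every non-empty open set;
\item there are Cantor sets $C_1\subset C_2\subset\cdots$ in $Q$ whose union is dense, $\Gamma$-invariant and $\II$-free.
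\end{enumerate}
If $X$ is perfect, the maps in $\Gamma$ are continuous and $\II=\emptyset$, they are also equivalent to:
\begin{enumerate}
\item[(3)] there is a dense, $\Gamma$-invariant, $Q$-dependent set.
\end{enumerate}
\end{thm}

Here $S$ is $\Gamma$-invariant if $\gamma(S)\subset S$ for all $\gamma\in\Gamma$.
For $\Gamma=\{f\}$, the implication (3)$\Rightarrow$(2) is Theorem~\ref{thm:LLX} with a $\sigma$-Cantor set and no extra hypothesis.
Section 2 contains the proof, together with examples showing that the hypotheses cannot be dropped.

Section 3 treats invariant chaotic sets. We first answer a question left open in \cite{FHLO16}
on invariant $\sigma$-Cantor scrambled sets. We then settle the two questions in \cite{LLX}.
\begin{itemize}
\item Question 3.16 of \cite{LLX} asks whether exact or strongly mixing systems with a fixed point have dense invariant sets
which are $n$-$\delta_n$-scrambled for all $n$. The answer is yes for exact systems, and also for transitive systems of positive entropy.
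It is no for strongly mixing systems. More precisely, mixing of order $n$ suffices for $n$-tuples and does not suffice for $(n+1)$-tuples
(Theorems~\ref{thm:positive} and~\ref{thm:mixing}).
\item Question 3.21 of \cite{LLX} asks the same about distributional chaos under the specification property.
The answer is yes for surjective uniformly continuous maps, which proves the conjecture made there for compact systems.
It is no for general Polish systems (Theorems~\ref{thm:DC} and~\ref{thm:noncompact}).
\end{itemize}

\section{The Kuratowski-Mycielski Theorem for Borel maps and matroids}
Standard descriptive set theory is quoted from \cite{K95}.
Given relations $L_n\subset X^n$, let $\mathbf C(\{L_n\})$ be the family of all $A\in C(X)$
such that every $n$-tuple of distinct points of $A$ lies in $L_n$, for each $n$ under consideration.
If the $L_n$ are $G_\delta$, this family is hereditary and $G_\delta$ \cite[Lemma 2.3]{LLX}.
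If they are also dense and $X$ is perfect, it is dense \cite[Theorem 19.1]{K95}.

The zero-dimensional compact sets form a hereditary $G_\delta$ family $Q_0$.
Indeed, admitting a cover by finitely many disjoint open sets of diameter less than $\eps$ is an open condition on a compact set.

\begin{lem}\label{lem:matroid}
The finite independent sets of a matroid satisfy {\rm(E)}.
\end{lem}
\begin{proof}
Let $r$ be the rank function and $t=|T|+1$.
If $T\cup P_i\notin\I$ for all $i\le t$, then $r(T\cup P_i)-r(T)\le |P_i|-1$ for these $i$. By submodularity,
\[\sum_{i\le t}|P_i|\le r\Bigl(T\cup\bigcup_{i\le t}P_i\Bigr)\le |T|+\sum_{i\le t}(|P_i|-1),\]
which is impossible.
\end{proof}

The next lemma is what replaces the injectivity assumption.

\begin{lem}\label{lem:absorb}
Let $Q\subset C(X)$ be hereditary and $G_\delta$, and let $B_1\subset B_2\subset\cdots$ belong to $Q\cap Q_0$.
If $S=\bigcup_k B_k$ is uncountable in every non-empty open set, then $S$ is the union of an increasing sequence of Cantor sets in $Q$.
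\end{lem}
\begin{proof}
Call $B\in Q_0$ \emph{good} if $B\subset S$ and $B\cup B_m\in Q$ for all $m$.
The set $B_1$ is good, and $B\cup B_k$ is good whenever $B$ is.
So it suffices to enlarge a given good set $B$ to a good Cantor set.

Write $Q=\bigcap_jO_j$ with $O_j$ open, and take a sequence $\{b_i\}$ in $B$ all of whose tails are dense in $B$.
We choose decreasing numbers $0<\eps_i<1/i$ and Cantor sets $P_i$, each contained in some $B_m$.
Suppose $P_1,\dots,P_{i-1}$ are chosen, and put $D_i=B\cup P_1\cup\dots\cup P_{i-1}$.
By heredity $D_i\cup B_m\in Q$ for all $m$.
Take $\eps_i$ so small that, for all $j,m\le i$, every compact set at Hausdorff distance at most $\eps_i$ from $D_i\cup B_m$ lies in $O_j$.
The open ball of radius $\eps_i$ about $b_i$ meets some $B_m$ in an uncountable Borel set.
Let $P_i$ be a Cantor subset of that intersection.

The set $C=B\cup\bigcup_iP_i$ is compact and has no isolated points.
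It is zero-dimensional, being a countable union of zero-dimensional closed sets. Thus it is a Cantor set.
For $i\ge j,m$, the Hausdorff distance from $C\cup B_m$ to $D_i\cup B_m$ is at most $\eps_i$, so $C\cup B_m\in O_j$.
Hence $C$ is good.
\end{proof}

From now on $\Gamma$ contains the identity and is closed under composition. This does not change the invariant sets.
For $K\subset\Gamma$ we write $KA=\bigcup_{\gamma\in K}\gamma(A)$ and $Kx=K\{x\}$.

We now pass to a new space in which freeness is generic while the given set stays dense.
Making a relation generic and then applying Mycielski's theorem is the familiar route to Silver's theorem \cite{S80}
and to related perfect set theorems for notions of independence; see \cite{Mil12,GGM}.
We construct the space directly from the given set.

\begin{prop}\label{prop:change}
Let $X$, $\Gamma$ and $\II$ be as in Theorem~\ref{thm:main}, and let $Y\subset X$ be uncountable, $\Gamma$-invariant and $\II$-free.
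There are a perfect Polish space $Z$, a dense set $Z_0\subset Z$ and a map $\phi\colon Z\to X$ such that:
\begin{enumerate}
\item[(a)] $\gamma\circ\phi$ is continuous for every $\gamma\in\Gamma$;
\item[(b)] $\phi$ maps $Z_0$ bijectively onto a co-countable subset of $Y$;
\item[(c)] for every $n$, the set $\Gamma\{\phi(z_1),\dots,\phi(z_n)\}$ is $\II$-free for comeager many $(z_1,\dots,z_n)\in Z^n$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Theorem 13.11]{K95}, applied to $x\mapsto(\gamma x)_{\gamma\in\Gamma}$,
there is a finer Polish topology on $X$, giving a space $X'$, such that every $\gamma\colon X'\to X$ is continuous.

We build a countable group $\mathcal G$ of permutations of $Y$, a countable set $N\subset Y$,
and a countable family $H$ of maps $h\colon Y\to X_h$.
Each $X_h$ is a Polish space with a fixed countable base.
No regularity is required of the permutations or of the maps $h$.
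A \emph{box} is a finite intersection of sets $h^{-1}(U)$, with $h\in H$ and $U\subset X_h$ basic open.
At the start $\mathcal G$ is trivial, $N$ is empty, and $H$ consists of the inclusion $\iota\colon Y\to X'$.

To \emph{treat} a pair $(V,K)$, where $V$ is an uncountable box and $K\subset\Gamma$ is finite, we proceed as follows.
By the $\Delta$-system lemma there are $W\subset V$ of size $\aleph_1$ and a finite set $R\subset Y$ with
$Ky\cap Ky'=R$ for all distinct $y,y'\in W$.
Partition $W$ into uncountable sets $W_0,W_1,\dots$.
For $i\ge1$ let $\pi_i$ be a permutation of $Y$ which exchanges $W_0$ and $W_i$.
Let $A\subset X^{\N}$ consist of the sequences $(x_i)_{i\ge1}$ such that
\[\bigcup_iKx_i\text{ is $\II$-free, and the sets }Kx_i\setminus R\text{ are pairwise disjoint.}\]
This set is analytic, and it contains $(\pi_iy)_{i\ge1}$ for every $y\in W_0$.
Choose a continuous $p\colon\N^\N\to X^\N$ with image $A$, and a map $w\colon Y\to\N^\N$ such that
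\begin{equation}\label{eq:witness}
p(w(y))=(\pi_iy)_{i\ge1}\qquad(y\in W_0).
\end{equation}
Add the $\pi_i$ to $\mathcal G$ and the points of $R$ to $N$.
Add $w$ and the indicator $\chi\colon Y\to\{0,1\}$ of $W_0$ to $H$.

In one round we treat all pairs currently available, pass to the generated group,
and close $H$ under $h\mapsto h\circ\pi$ for $\pi\in\mathcal G$, with $X_{h\circ\pi}=X_h$.
After countably many rounds all three objects are still countable.
Every pair has then been treated, since a box involves only finitely many maps.

Define an injection $e\colon Y\to\Omega=\prod_{h\in H}X_h$ by $e(y)=(h(y))_h$.
Let $Z$ be the set of condensation points of $e(Y)$, let $Z_0=Z\cap e(Y)$, and let $\phi(z)=z_\iota$.
Then $Z$ is perfect, $Z_0$ is dense in $Z$, and (a) and (b) hold.
For $\pi\in\mathcal G$, the formula $(\hat\pi z)_h=z_{h\circ\pi}$ defines a homeomorphism of $\Omega$
with $\hat\pi\circ e=e\circ\pi$. It preserves $e(Y)$, and therefore preserves $Z$.

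\medskip
\noindent\textbf{Claim.} Let $\I\in\II$, let $K\subset\Gamma$ be finite, and let $T\subset X$ be a finite set such that $T\cup N$ is $\I$-free.
Then $B=\{z\in Z\colon T\cup K\phi(z)\notin\I\}$ is meager in $Z$.

\begin{proof}[Proof of the Claim]
The set $B$ is co-analytic, so it has the Baire property.
If it is not meager, it is comeager in $O\cap Z\ne\emptyset$ for some basic open $O\subset\Omega$.
Then $V=e^{-1}(O)$ is an uncountable box. We use the objects chosen when $(V,K)$ was treated.

The set $O'=\{z\in Z\colon z_\chi=1\}$ is non-empty and open in $Z$, and $e(W_0)\cap Z$ is dense in it.
Each $\hat\pi_i$ maps $e(W_0)$ into $O$. So $\hat\pi_i^{-1}(O)\cap O'$ is open and dense in $O'$.
As $\hat\pi_i$ is a homeomorphism of $Z$, the set $\hat\pi_i^{-1}(B)$ is comeager in $O'$.
Pick $z\in O'$ with $\hat\pi_iz\in B$ for all $i$, and put $x_i=\phi(\hat\pi_iz)$.

By \eqref{eq:witness} and continuity, $p(z_w)=(x_i)_{i\ge1}$. Hence $(x_i)\in A$.
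Also $T\cup R\in\I$, because $R\subset N$.
Applying (E) to $T\cup R$ and the sets $Kx_i\setminus R$, we find $i$ with $T\cup R\cup Kx_i\in\I$.
This contradicts $\hat\pi_iz\in B$.
\end{proof}

Let $L_n$ be the analytic set of all $(z_1,\dots,z_n)$ for which the countable set
$F=N\cup\Gamma\{\phi(z_1),\dots,\phi(z_n)\}$ is $\II$-free.
For $n=0$ this condition holds, since $N\subset Y$.
Given $(z_1,\dots,z_n)\in L_n$, apply the Claim to all $\I$, all $K$ and all finite $T\subset F$.
It shows that the section of $L_{n+1}$ over $(z_1,\dots,z_n)$ is comeager.
By induction and the Kuratowski-Ulam theorem, every $L_n$ is comeager. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The union in (2) is $Q$-dependent and is uncountable in every non-empty open set. So (2) implies (1) and (3).

Assume (1), witnessed by $Y$, and take $Z,Z_0,\phi$ from Proposition~\ref{prop:change}.
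By (b), the open set $\{(z,z')\colon\phi(z)\ne\phi(z')\}$ is dense in $Z^2$.
So we can choose dense $G_\delta$ sets $L'_n\subset Z^n$ consisting of tuples as in (c),
with $\phi(z)\neq\phi(z')$ on $L_2'$.
Write $\Gamma$ as an increasing union of finite sets $K_k$ containing the identity, and put
\[Q'=\mathbf C(\{L_n'\})\cap\{A\in C(Z)\colon K_k\phi(A)\in Q\cap Q_0\text{ for all }k\}.\]
The second family is hereditary, and it is $G_\delta$ by (a).
It contains all non-empty finite subsets of $Z_0$, so it is dense.
Therefore $Q'$ is a dense, hereditary $G_\delta$ set.
Let $\{A_i\}$ be given by Theorem~\ref{thm:KM} for $Q'$, and set
\[B_k=K_k\phi(A_1\cup\dots\cup A_k),\qquad S=\bigcup_kB_k=\Gamma\phi\Bigl(\bigcup_iA_i\Bigr).\]
The sets $B_k$ increase and belong to $Q\cap Q_0$, and $S$ is $\Gamma$-invariant.
Any finite subset of $S$ lies in $\Gamma\{\phi(z_1),\dots,\phi(z_n)\}$ for some $(z_1,\dots,z_n)\in L_n'$. So $S$ is $\II$-free.

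If $U\subset X$ is non-empty and open, then $\phi^{-1}(U)$ is non-empty by (b), and hence contains some $A_i$.
Since $\phi$ is injective on $A_i$, the set $S\cap U$ is uncountable.
Lemma~\ref{lem:absorb} now gives (2).

Under the additional assumptions, let $Y$ witness (3).
The same argument applies with $Z=X$, $Z_0=Y$ and $\phi$ the identity.
\end{proof}

\begin{remark}
The hypotheses are needed, as the following examples show.
Where they are not mentioned, $\Gamma$, $Q$ and $\II$ impose no condition.
\begin{enumerate}
\item \emph{Condition {\rm(E)} cannot be omitted.} Take the system of \cite{Mil26}, which has an uncountable $3$-scrambled set
and no $3$-scrambled Cantor set. Let $X$ be the set of condensation points of that uncountable set.
Let $\I$ be the Borel family of finite sets all of whose triples are scrambled.
\item \emph{``Analytic'' cannot be changed to ``co-analytic''.} In the space of linear orders on $\N$,
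consider the matroid of finite sets of pairwise non-isomorphic well-orders.
Every non-empty open set contains well-orders of all countably infinite types, so (1) holds.
The boundedness theorem excludes a free Cantor set.
\item \emph{In general {\rm(3)} does not imply {\rm(1)}.} On $\mathbb R$, let $f$ fix each rational and send each irrational to $\sqrt2$,
and let $Q$ consist of the compact sets omitting $\sqrt2$. Then $\mathbb Q$ is the largest invariant $Q$-dependent set.
Similarly, $\mathbb Q$ is a dense partial transversal of the relation ``$f(x)=f(y)$'', which has only countably many classes.
\item \emph{$\Gamma$ cannot be uncountable.} The only non-empty set invariant under all translations of $\mathbb R$ is $\mathbb R$, which is not $\sigma$-Cantor.
\end{enumerate}
\end{remark}

\section{Invariant scrambled sets in topological dynamical systems}
\subsection{Topological dynamics}
Our terminology is that of \cite{LLX}. A system is \emph{non-trivial} if it has more than one point.
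It is \emph{transitive} if for all non-empty open $U,V$ some $f^k(U)$, $k\ge1$, meets $V$.
In that case the \emph{transitive points}, those whose $\omega$-limit set is $X$, are comeager.
If a non-trivial transitive system has a fixed point, then $X$ is perfect and transitive points have infinite orbits.

A system is \emph{exact} if every non-empty open set is mapped onto $X$ by some iterate of $f$.
It is \emph{mixing of order $n$} if for all non-empty open $U_1,\dots,U_n$ there is $N$ such that
$\bigcap_if^{-t_i}U_i\ne\emptyset$ whenever $t_1\ge0$ and $t_{i+1}-t_i\ge N$ for all $i<n$.
Order $2$ is strong mixing. Exact systems are mixing of all orders.

A compact set $A$ is \emph{uniformly recurrent} if $\liminf_k\max_{x\in A}d(f^kx,x)=0$.
It is \emph{uniformly proximal} if $\liminf_k\diam f^kA=0$,
and \emph{uniformly mean proximal} if $\liminf_m\frac1m\sum_{k=1}^m\diam f^kA=0$.
These conditions define hereditary $G_\delta$ families $Q_{\rm rec}$, $Q_{\rm prox}$ and $Q_{\rm mean}$ \cite[Section 3]{LLX}.
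A \emph{uniformly chaotic set} is an increasing union of Cantor sets in $Q_{\rm rec}\cap Q_{\rm prox}$.
A \emph{uniformly mean chaotic set} is an increasing union of Cantor sets in $Q_{\rm rec}\cap Q_{\rm mean}$.

For $n\ge2$ and $\delta>0$, let $SEP_n(\delta)$ be the set of $n$-tuples with
\[\limsup_{k\to\infty}\min_{i<j}d(f^kx_i,f^kx_j)\ge\delta.\]
Let $\overline{SEP}_n(\delta)$ be the set of $n$-tuples for which $\{k\colon\min_{i<j}d(f^kx_i,f^kx_j)>\delta\}$ has upper density one.
Both relations are $G_\delta$.
A set with at least $n$ points is \emph{$n$-$\delta$-scrambled} if any $n$ distinct points of it form a uniformly proximal set and a tuple in $SEP_n(\delta)$.
Using uniform mean proximality and $\overline{SEP}_n(\delta)$ instead gives the stronger notion of a
\emph{distributionally $n$-$\delta$-scrambled} set.

\subsection{Invariant \texorpdfstring{$\sigma$}{sigma}-Cantor scrambled sets}
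Part (2) of the next result answers the question left open in the introduction of \cite{FHLO16}.
To our knowledge, part (1) is new even without invariance.

\begin{cor}
Let $(X,f)$ be a dynamical system.
\begin{enumerate}
\item If some (invariant) scrambled set is uncountable in every non-empty open set,
then there is a dense (invariant) $\sigma$-Cantor scrambled set.
\item If there is an uncountable invariant scrambled set, then there is an invariant $\sigma$-Cantor scrambled set.
\end{enumerate}
\end{cor}
\begin{proof}
Proximality is a $G_\delta$ relation, and asymptoticity is a Borel equivalence relation.
For (1), let $Q$ be the family of compact sets whose points are pairwise proximal,
and let $\I$ be the matroid of finite sets of pairwise non-asymptotic points.
Apply Theorem~\ref{thm:main} with $\Gamma=\{f\}$ or $\Gamma=\emptyset$.

For (2), let $P$ be the set of condensation points of the given set $Y$.
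Since $f$ is continuous and is injective on $Y$, we have $f(P)\subset P$.
Now apply (1) to $(P,f)$ and $Y\cap P$.
\end{proof}

The same proof works for mean Li-Yorke chaos, where $d(f^kx,f^ky)$ is replaced by its Ces\`aro averages.

\subsection{Invariant \texorpdfstring{$\delta$}{delta}-scrambled sets}
For a finite set $K\subset\Z_+$ with at least two elements, and for $n\ge2$, put
\[s_K(x)=\min\{d(f^ax,f^bx)\colon a,b\in K,\ a\ne b\},\qquad
\rho_n=\inf_{|K|=n}\ \sup_{x\in X}s_K(x).\]
The following is the criterion of \cite[Theorem 3.11]{LLX}, stated with the best constants and for all $n$ at once.

\begin{prop}\label{prop:rho}
\begin{enumerate}
\item Every invariant $n$-$\delta$-scrambled set contains a point with infinite orbit. If such a set exists, then $\delta\le\rho_n$.
\item A non-trivial transitive system with a fixed point has a dense, invariant, uniformly chaotic set
which is $n$-$\rho_n$-scrambled for every $n$ with $\rho_n>0$.
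\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $f$ is injective on such a set, so its points with finite orbit are periodic.
Distinct periodic points are not proximal, so there is at most one of them.
If $x$ is any other point of the set and $|K|=n$, then $\limsup_ms_K(f^mx)\ge\delta$.

(2) Let $x$ be a transitive point. Its iterates accumulate at $x$ and at the fixed point.
By continuity, all non-empty finite subsets of its orbit lie in $Q_{\rm rec}\cap Q_{\rm prox}$.
Moreover $\limsup_ms_K(f^mx)=\sup_X s_K\ge\rho_n$ whenever $|K|=n$.
So the orbit of $x$ satisfies condition (3) of Theorem~\ref{thm:main} for
$Q=Q_{\rm rec}\cap Q_{\rm prox}\cap\mathbf C(\{SEP_n(\rho_n)\colon\rho_n>0\})$.
\end{proof}

\begin{thm}\label{thm:positive}
Let $(X,f)$ be a non-trivial transitive system with a fixed point.
\begin{enumerate}
\item If it is mixing of order $n$, then $\rho_n>0$.
\item If it has an ergodic Borel probability measure of positive entropy, then $\rho_n>0$ for all $n$.
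\end{enumerate}
In particular, if the system is exact, or is compact with positive topological entropy, then it has a dense, invariant, uniformly chaotic set
which is $n$-$\delta_n$-scrambled for all $n\ge2$, with the optimal constants $\delta_n=\rho_n>0$.
\end{thm}
\begin{proof}
(1) Suppose that $|K_j|=n$ and $\sup_X s_{K_j}\to0$.
Along a subsequence, each of the $n-1$ gaps of $K_j$ is constant or tends to infinity.
Thus $K_j=\bigcup_{l=1}^r(t_{j,l}+F_l)$, where $r\le n$, the finite sets $F_l\subset\Z_+$ are fixed, $t_{j,1}\ge0$, and $t_{j,l+1}-t_{j,l}\to\infty$.

On an infinite orbit choose $y_1,\dots,y_r$ so that the $n$ points $f^ay_l$, $a\in F_l$, are distinct.
There are neighborhoods $U_l$ of $y_l$ and $\delta>0$ such that the $n$ sets $f^aU_l$ are at mutual distance at least $\delta$.
For large $j$, mixing gives $z\in\bigcap_lf^{-t_{j,l}}U_l$. Then $s_{K_j}(z)\ge\delta$, a contradiction.

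(2) Let $\mu$ be the measure, and let $\mathcal P$ be a finite Borel partition with $h_\mu(f,\mathcal P)>0$.
Write $x_0x_1\dots$ for the $\mathcal P$-name of $x$, and $\mathcal F_L$ for the $\sigma$-algebra generated by $x_L,x_{L+1},\dots$.
Let $p_L(x)$ be the conditional probability, given $\mathcal F_L$, of the word $x_0\dots x_{L-1}$.
By the chain rule, $-\log p_L$ is the $L$-th Birkhoff sum of $-\log p_1$, and $\int-\log p_1\,d\mu=h_\mu(f,\mathcal P)>0$.
So $p_L\to0$ almost everywhere.
Fix $\eta>0$ with $4\eta\binom n2<1$, and then $L$ with $\mu\{p_L>\eta\}<\eta$.

For $k\ge1$ let $E_k=\{x\colon x_i=x_{i+k}\text{ for }0\le i<L\}$.
These equations determine $x_{L-1},\dots,x_0$ successively from $x_L,x_{L+1},\dots$.
Conditioning on $\mathcal F_L$ therefore gives $\mu(E_k\cap\{p_L\le\eta\})\le\eta$. Hence $\mu(E_k)\le2\eta$.

Choose compact subsets of the atoms of $\bigvee_{i<L}f^{-i}\mathcal P$ with total measure greater than $1-\eta$.
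They are at mutual distance at least some $\delta>0$. It follows that
\[\mu\{x\colon d(x,f^kx)<\delta\}\le4\eta\qquad\text{for every }k\ge1.\]
By invariance of $\mu$, we get $\mu\{s_K<\delta\}\le4\eta\binom n2<1$ whenever $|K|=n$. So $\rho_n\ge\delta$.

The last assertion follows from Proposition~\ref{prop:rho} and the variational principle.
\end{proof}

Part (1) is sharp for every $n$. The case $n=2$ below gives the negative answer for strong mixing.

\begin{thm}\label{thm:mixing}
For every $n\ge2$ there is a non-trivial subshift of $\{0,1\}^\Z$ which has a fixed point and is mixing of order $n$,
but has no invariant $(n+1)$-$\delta$-scrambled set for any $\delta>0$.
\end{thm}
\begin{proof}
Put $a_j=(10n)^j$. The \emph{windows} of scale $j$ at $t$ are the $n+1$ intervals
\[[t+ma_j,\ t+ma_j+j),\qquad 0\le m\le n.\]
Call $x\in\{0,1\}^\Z$ \emph{admissible} if, for all $j\ge1$ and $t\in\Z$, it carries the same word on two of these windows.
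This condition is closed and shift-invariant.
Let $X$ be the closure of the set of admissible sequences with finite support.
It contains the zero sequence and the sequences with a single $1$.
For $K_j=\{0,a_j,\dots,na_j\}$, admissibility gives $\sup_Xs_{K_j}\to0$.
So $\rho_{n+1}=0$, and by Proposition~\ref{prop:rho} it only remains to prove mixing.

Let $u_1,\dots,u_n$ be admissible and supported in $[-r,r]$, and let $t_{i+1}-t_i\ge N$ with $N$ large.
We need an admissible sequence of finite support which carries $u_i[-r,r]$ on $I_i=[t_i-r,t_i+r]$ for each $i$.
Let $x$ carry these words and vanish elsewhere. If $x$ is admissible we are done.

Otherwise, $x$ carries distinct words on the windows of some scale $j$ at some $t$.
These windows meet at least two of the $I_i$, since each $u_i$ is admissible. So $na_j+j\ge N-2r$.
If $N$ is large enough in terms of $n$ and $r$, this forces $c:=j+2r\le a_j/10$.
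Each $I_i$ then meets at most one window, while at least $n$ windows carry non-zero words.
Hence there are $0\le m_1<\dots<m_n\le n$ such that $I_i$ meets the window with index $m_i$.

Call $t+ma_j+[-c,c]$ the $m$-th \emph{slot}. Slots are at mutual distance at least $\frac45a_j$, and $I_i$ lies in slot $m_i$.
Let $b_i$ be the word of $x$ on that slot. Define $y$ by writing
\begin{itemize}
\item $b_i$ in the slots $m_i\le m<m_{i+1}$, for $i<n$;
\item $b_1$ in slot $m_1-1$, and $b_n$ in slots $m_n$ and $m_n+1$;
\item zeros everywhere else.
\end{itemize}
Then $y$ agrees with $x$ on every $I_i$. We check admissibility at each scale $l$.

If $l<j$, the windows span a length at most $a_j/5$.
They meet at most one slot, and so they read the same words as in a translate of some $u_i$ or in the zero sequence.

If $l>j$, the support of $y$ has diameter at most $(n+3)a_j<a_l-l$. It meets at most one window, so two windows carry zeros.

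If $l=j$, the windows either miss all slots or meet $n+1$ consecutive slots in the same relative position.
It suffices to see that two adjacent ones among these slots carry the same word.
If not, these slots do not include both of $m_1-1,m_1$, or both of $m_n,m_n+1$, or two adjacent slots outside $[m_1-1,m_n+1]$.
As $n+1\ge3$, they all lie in $[m_1,m_n]$.
They then carry words $b_i$ with strictly increasing indices $i\le n$, which is impossible.
\end{proof}

\subsection{Invariant distributional \texorpdfstring{$\delta$}{delta}-scrambled sets}
A system has the \emph{weak specification property} if for each $\eps>0$ there is a non-decreasing $M\colon\N\to\N$
with $M(\ell)/\ell\to0$ and the following property.
Given points $y_1,\dots,y_s$ and integers $0=j_1\le k_1<j_2\le\dots<j_s\le k_s$ with $j_i-k_{i-1}\ge M(k_i-j_i+1)$ for $i\geq2$,
some $x$ satisfies $d(f^tx,f^ty_i)<\eps$ for all $i$ and all $t\in[j_i,k_i]$.
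The \emph{specification property} is the case of constant $M$.
When $f$ is surjective, we may replace $f^ty_i$ by $f^{t-j_i}y_i$.
Some assumption like surjectivity is needed below, since constant maps have the specification property.

For compact systems with specification, the case $n=2$ of the next theorem is in \cite[Theorem 16]{FOW14} and \cite[Proposition 3.20]{LLX}.

\begin{thm}\label{thm:DC}
Let $(X,f)$ be a non-trivial system with a fixed point, and let $f$ be uniformly continuous (for instance, let $X$ be compact).
Suppose that the system is exact, or that $f$ is surjective and has the weak specification property.
Then there are $\delta_n>0$ and a dense, invariant, uniformly mean chaotic set which is distributionally $n$-$\delta_n$-scrambled for all $n\ge2$.
\end{thm}

Either hypothesis immediately gives the following tracing property.
\begin{itemize}
\item[(T)] For every non-empty open $U$ and every $\eta>0$ there is a positive integer function $t(\ell)=o(\ell)$ such that,
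for all $z$ and $\ell$, some $x\in U$ satisfies $d(f^{t(\ell)+i}x,f^iz)<\eta$ for $0\le i<\ell$.
\end{itemize}
In particular the system is transitive and $X$ is perfect.
The main step is the next lemma, whose point is that $\delta$ does not depend on the elements of $D$.
Its treatment of small shifts adapts the triangle inequality argument of \cite[Proposition 3.15]{LLX}.

\begin{lem}\label{lem:sep}
Under the assumptions of Theorem~\ref{thm:DC}, for each $r\ge1$ there is $\delta>0$ with the following property.
For every non-empty $D\subset\N$ with $|D|\le r$ and every $T$, some $z$ satisfies
\[d(f^mz,f^{m+k}z)\ge\delta\qquad(0\le m\le T,\ k\in D).\]
\end{lem}
\begin{proof}
Choose $\eps>0$ and points $c_0,\dots,c_r$ at mutual distance at least $10\eps$.
Given any $r$ points of $X$, some $c_i$ is at distance at least $5\eps$ from all of them.
Let $U_i$ be the open $\eps$-ball about $c_i$.
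In the exact case take $N\geq1$ with $f^NU_i=X$ for all $i$.
In the other case take $N$ with $M(2N+1)\le N$, where $M$ corresponds to $\eps$.
Put $P=3N$. By uniform continuity there is $\delta>0$ such that
\begin{equation}\label{eq:uc}
d(u,v)<\delta\ \Longrightarrow\ d(f^iu,f^iv)<\eps/P\quad(0\le i\le3P^2).
\end{equation}

Given $D$ and $T$, fix $J$ with $JP\ge T+3P^2+\max D$.
We choose points $y_J,y_{J-1},\dots,y_0$ in this order, and write $\xi_{jP+t}=f^ty_j$ for $0\le t\le2N$.
The remaining $\xi_s$ are left undefined. We require:
\begin{enumerate}
\item[(i)] $d(\xi_s,\xi_{s+k})>4\eps$ whenever $s\in\{jP,jP+N\}$, $k\in D$, $k\ge P$ and $\xi_{s+k}$ is defined;
\item[(ii)] $\xi_{jP+2N}\in U_0$ if $P$ divides $j$, and $\xi_{jP+2N}\in U_1$ otherwise.
\end{enumerate}
For each $s$, condition (i) involves at most $r$ points $\xi_{s+k}$, all of which are already chosen.
So (i) and (ii) can be met by placing $y_j$, $f^Ny_j$ and $f^{2N}y_j$ in three prescribed balls $U_i$.
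This is possible by the choice of $N$. In the exact case we can also arrange that $f^Py_j=y_{j+1}$ for $j<J$.

There is now a point $z$ with $d(f^sz,\xi_s)<\eps$ whenever $\xi_s$ is defined.
Take $z=y_0$ in the exact case, and use weak specification in the other case.
Fix $m\le T$ and $k\in D$. By \eqref{eq:uc}, it suffices to find $s\in[m,m+3P^2]$ with $d(f^sz,f^{s+k}z)\ge\eps/P$.

Suppose $k\ge P$. Take $j$ with $m\le jP<m+P$.
At least one of $k$ and $k+N$ has its residue modulo $P$ in $[0,2N]$.
So $\xi_{s+k}$ is defined for $s=jP$ or for $s=jP+N$, and (i) gives $d(f^sz,f^{s+k}z)>2\eps$.

Suppose $k<P$. Take a multiple $j$ of $P$ with $m\le jP<m+P^2$, and put $s_0=jP+2N$.
Since $P$ does not divide $j+k$, condition (ii) gives $d(f^{s_0}z,f^{s_0+Pk}z)>6\eps$.
By the triangle inequality, $s=s_0+ik$ works for some $0\le i<P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DC}]
Let $2\delta_n$ be the constant of Lemma~\ref{lem:sep} for $r=\binom n2$.
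Let $|K|=n$, and apply the lemma to the set of positive differences of $K$.
We obtain arbitrarily long orbit segments on which $s_K\ge2\delta_n$.
By (T) with $\eta<\delta_n/2$, for every $q\ge1$ the open set
\[\bigcup_{m\ge q}\Bigl\{x\colon\#\{1\le i\le m\colon s_K(f^ix)>\delta_n\}>(1-\tfrac1q)m\Bigr\}\]
is dense. Let $p$ be a fixed point. By (T) with $z=p$ and the boundedness of $d$, the open set
\[\bigcup_{m\ge q}\Bigl\{x\colon\frac1m\sum_{i=1}^md(f^ix,p)<\frac1q\Bigr\}\]
is also dense. Choose a transitive point $x$ which lies in all these sets, for all $n$, $K$ and $q$.

Any $n$ distinct points of the orbit of $x$ form a tuple in $\overline{SEP}_n(\delta_n)$.
Every non-empty finite subset $F=\{f^ax\colon a\in K\}$ of the orbit is uniformly recurrent.
It is also uniformly mean proximal, because $\diam f^iF\le2\sum_{a\in K}d(f^{i+a}x,p)$.
So the orbit satisfies condition (3) of Theorem~\ref{thm:main} for
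$Q=Q_{\rm rec}\cap Q_{\rm mean}\cap\mathbf C(\{\overline{SEP}_n(\delta_n)\colon n\ge2\})$.
Condition (2) gives the required set.
\end{proof}

Question 3.21 of \cite{LLX} is worded for arbitrary Polish systems.
In that generality the answer is negative, even for $n=2$.

\begin{thm}\label{thm:noncompact}
There is a homeomorphism of a non-trivial Polish space, with a bounded complete metric, which has a fixed point and the specification property,
but has no invariant distributionally $n$-$\delta$-scrambled set for any $n\ge2$ and $\delta>0$.
\end{thm}
\begin{proof}
Let $X$ be the set of $x\in\Z_+^\Z$ such that:
\begin{enumerate}
\item[(i)] every coordinate of $x$ equals one of its two neighbors;
\item[(ii)] for each $j\ge1$, every block of $j$ consecutive coordinates is zero or contains a symbol $\ge j$.
\end{enumerate}
This set is closed and contains the zero sequence, and the shift $\sigma$ is a homeomorphism of it.
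For $x\ne y$, put $d(x,y)=1$ if $x_0\ne y_0$. Otherwise put
\[d(x,y)=\frac{2^{-k}}{x_0+1},\qquad k=\min\{|i|\colon x_i\ne y_i\}.\]
This is a complete ultrametric inducing the product topology.
Points which agree on $[-b,b]$ are at distance less than $2^{-b}$.

To prove specification, fix $b\ge1$ and let $y_i$, $j_i$, $k_i$ be given with $j_i-k_{i-1}\ge2b+5$.
Copy $y_i$ on $[j_i-b,k_i+b]$. Where necessary, copy one more coordinate at either end, so that (i) holds within each copied block.
At least two free positions remain between consecutive blocks.
Let $I$ be the interval spanned by all the blocks, and let $T$ be its number of elements.
Fill the free positions of $I$ with the symbol $2T$.
At distance $t\ge1$ from $I$, write $2T+8\lceil t/2\rceil$.

The resulting sequence $x$ satisfies (i). Consider $j$ consecutive coordinates.
If they lie in one copied block, (ii) is inherited.
Otherwise they contain a symbol $\ge2T$, which suffices when $j\le2T$.
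When $j>2T$, more than $j/2$ of them lie outside $I$.
One of these is at distance more than $j/4$ from $I$, and it carries a symbol $\ge j$.
Thus $x\in X$, and $x$ traces the given segments within $2^{-b}$. The construction also shows that $X$ is non-trivial.

Now let $x\in X$ and $\delta>0$. Choose $b$ so that $j=2b+2$ satisfies $1/j\le\delta$ and $2^{-b}\le\delta$.
Consider any $j$ consecutive coordinates of $x$.
If they are all zero, then $\sigma^mx$ and $\sigma^{m+1}x$ agree on $[-b,b]$ for some $m$ among them.
Otherwise (i) and (ii) give $x_m=x_{m+1}\ge j$, with $m$ or $m+1$ among them.
In both cases $d(\sigma^mx,\sigma^{m+1}x)\le\delta$. So the times $m$ with this property have bounded gaps, and
\[(x,\sigma x,\dots,\sigma^{n-1}x)\notin\overline{SEP}_n(\delta).\]
An invariant distributionally $n$-$\delta$-scrambled set would contain a point with infinite orbit, by Proposition~\ref{prop:rho}(1).
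Hence no such set exists.
\end{proof}

This example is not exact. We do not know whether uniform continuity is needed in the exact case of Theorem~\ref{thm:DC}.

\begin{thebibliography}{99}

\bibitem{A04} E. Akin, \emph{Lectures on Cantor and Mycielski sets for dynamical systems},
Contemp. Math., vol. 356, Amer. Math. Soc., 2004, pp.~21--79.

\bibitem{D05} B.-S. Du, \emph{On the invariance of Li-Yorke chaos of interval maps},
J. Difference Equ. Appl. \textbf{11} (2005), 823--828.

\bibitem{FHLO16} M. Fory\'s, W. Huang, J. Li and P. Oprocha, \emph{Invariant scrambled sets, uniform rigidity and weak mixing},
Israel J. Math. \textbf{211} (2016), 447--472.

\bibitem{FOW14} M. Fory\'s, P. Oprocha and P. Wilczy\'nski, \emph{Factor maps and invariant distributional chaos},
J. Differential Equations \textbf{256} (2014), 475--502.

\bibitem{GGM} S. Geschke, J. Greb\'ik and B. D. Miller, \emph{Scrambled Cantor sets},
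Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2006.08277.

\bibitem{K95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{K73} K. Kuratowski, \emph{Applications of the Baire-category method to the problem of independent sets},
Fund. Math. \textbf{81} (1973), 65--72.

\bibitem{LLX} J. Li, J. L\"u and Y. Xiao, \emph{A dynamical version of Kuratowski-Mycielski Theorem and invariant chaotic sets},
arXiv:1801.10266.

\bibitem{LY75} T.-Y. Li and J. A. Yorke, \emph{Period three implies chaos}, Amer. Math. Monthly \textbf{82} (1975), 985--992.

\bibitem{Mil12} B. D. Miller, \emph{The graph-theoretic approach to descriptive set theory},
Bull. Symbolic Logic \textbf{18} (2012), 554--575.

\bibitem{Mil26} B. Miller, \emph{$n$-Scrambled Cantor sets}, arXiv:2609.00514.

\bibitem{M64} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. \textbf{55} (1964), 139--147.

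\bibitem{S80} J. H. Silver, \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations},
Ann. Math. Logic \textbf{18} (1980), 1--28.

\bibitem{T16} F. Tan, \emph{On an extension of Mycielski's theorem and invariant scrambled sets},
Ergodic Theory Dynam. Systems \textbf{36} (2016), 632--648.

\bibitem{YL09} D. Yuan and J. L\"u, \emph{Invariant scrambled sets in transitive systems},
Adv. Math. (China) \textbf{38} (2009), 302--308.

\end{thebibliography}
\end{document}
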